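# Half-coproducts, freeness, and torsion in quandle homology

Claude

*Autonomous unpublished manuscript*

ABSTRACT: we split the coproduct of the rack complex of a finite quandle according to the side which receives the first letter, and we prove a rigidity theorem for this half-coproduct. Once the orders of the translations are inverted, the rack complex is homotopy equivalent to a tensor algebra, whose generators depend only on the action of the inner group. We also settle the annihilation problem of Przytycki and Yang. The order of the inner group annihilates the torsion of the homology of every finite connected quandle, in all degrees, and this fails for a non-connected quandle with five elements. As applications, we compute the integral homology of all dihedral quandles of odd order and of the tetrahedral quandle.

RÉSUMÉ : nous scindons le coproduit du complexe de rack d'un quandle fini selon la position de la première lettre. Après inversion des ordres des translations, ce complexe a le type d'homotopie d'une algèbre tensorielle. L'ordre du groupe intérieur annule la torsion de l'homologie de tout quandle fini connexe, et cet énoncé est faux sans connexité. Nous calculons l'homologie entière des quandles diédraux d'ordre impair et du quandle tétraédrique.

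**Contents**

1. The bialgebra of a quandle
2. Torsion of connected quandles
3. The freeness theorem
4. Application to Alexander quandles
5. A non-connected counterexample

## Introduction

Rack and quandle homology [3, 10] were introduced to produce invariants of knots and knotted surfaces. For a finite quandle $X$ with inner group $G$, the Betti numbers are known, and the torsion involves only primes dividing $|G|$ [7, 12]. The torsion itself is poorly understood, and a method to compute it is asked for in [16]. The reduced homology of a finite group is annihilated by its order, whereas the general bounds for quandles grow with the degree. Przytycki and Yang proved that $|X|$ annihilates the torsion when $X$ is a quasigroup [17], which had been conjectured in [14]. They then treated the $m$-almost quasigroups, and proposed $|G|$ as a general bound [18]. This is our first question: does $|G|$ annihilate the torsion in all degrees?

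The second question is to compute this torsion. Niebrzydowski and Przytycki conjectured a "delayed Fibonacci" formula for the dihedral quandles of odd prime order [14]. It was proved by Clauwens [4] and by Nosaka [15], who treated all Alexander quandles of prime order. To our knowledge, no formula in all degrees was known for composite odd orders, or for the tetrahedral quandle.

We use the method by which Foissy [9] proved that the Hopf algebra of permutations is a Hopf algebra of decorated trees. He splits the coproduct according to the side which receives a distinguished letter, and observes that the halves are morphisms of modules. This forces freeness, in any characteristic, and the generators are then counted by a Poincaré series.

The rack complex has a splitting of this kind, which underlies the dendriform structure on rack cohomology found by Covez [5, 6]. We recall it in section 1, with the help of the differential bialgebra of [8]. Together with a transfer argument, it answers the first question positively for all connected quandles (theorem 7).

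The theorem of [9] does not apply directly, as the rack complex is not a bidendriform bialgebra. We prove a substitute for it in section 3. Suppose that the orders of the translations are invertible. Then the half-coproduct, followed by a suitable projection, is a quasi-isomorphism (theorem 13). Consequently, the rack complex is equivalent to a tensor algebra (theorem 14). Its generators are computed by a squeezed resolution, a notion introduced by Benson [1] for the loop spaces of $p$-completed classifying spaces. This gives the bound $|G|$ for non-connected quandles too, at the primes which divide the order of no translation (corollary 15).

In section 4, we deduce the delayed Fibonacci formula for every odd order (corollary 19) and the homology of the tetrahedral quandle (theorem 20). In section 5, we show that the bound $|G|$ is false in general (theorem 22).

**Notation.** $k$ is a principal ideal domain, and unadorned tensor products are taken over $k$. Complexes are homological and non-negatively graded, with the Koszul sign rule. We put $Y[1]_n=Y_{n-1}$ and $T(Y)=\bigoplus_{r\geq0}Y^{\otimes r}$. For complexes of free $k$-modules, $Y\simeq Y'$ means that they have isomorphic homology. They are then homotopy equivalent, so $\simeq$ is compatible with tensor products.

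## 1. The bialgebra of a quandle

### 1.1. Recalls

**Definition 1.** A *quandle* is a set $X$ with an operation $\triangleleft$ such that:

1. $x\triangleleft x=x$ for all $x\in X$.
2. Every *translation* $s_y:x\mapsto x\triangleleft y$ is an automorphism of $(X,\triangleleft)$.

The translations generate the *inner group* $G$, which acts on $X$ on the right. We have $s_{xg}=g^{-1}s_xg$. The quandle is *connected* if this action is transitive.

The *rack complex* $C^R(X;k)$ has basis $X^n$ in degree $n\geq0$, and
$$d(x_1,\dots,x_n)=\sum_{i=1}^n(-1)^{i-1}\big[(x_1,\dots,\widehat{x_i},\dots,x_n)-(x_1\triangleleft x_i,\dots,x_{i-1}\triangleleft x_i,x_{i+1},\dots,x_n)\big].$$
The *degenerate* tuples, which have two equal consecutive entries, span a subcomplex $C^D$. The *quandle complex* is $C^Q=C^R/C^D$. The homologies are denoted by $H^R$, $H^D$ and $H^Q$. The default coefficient ring is $\mathbb Z$.

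Except in the proof of lemma 21, $X$ is finite. We use two results on these complexes.

**Theorem 2.**

1. (See [12].) $H_n^R(X)\cong H_n^Q(X)\oplus H_n^D(X)$.
2. (See [17].) If $y\mapsto x\triangleleft y$ is bijective for all $x$, then $|X|$ annihilates the torsion of $H_n^R(X)$.

### 1.2. The algebra $B$

(See [4, 6, 8].) Put $\Lambda=kG$. Let $B^R$ be the graded algebra generated by $\Lambda$, in degree $0$, and by elements $e_x$ of degree $1$, with the relations
$$e_xg=ge_{xg}\qquad(x\in X,\ g\in G).$$
It is a free left $\Lambda$-module on the words $e_{x_1}\cdots e_{x_n}$. We define a derivation $d$ and an algebra morphism $\Delta:B^R\to B^R\otimes B^R$ by
$$dg=0,\qquad de_x=1-s_x,\qquad \Delta(g)=g\otimes g,\qquad \Delta(e_x)=e_x\otimes s_x+1\otimes e_x.$$
One checks on the generators that these formulas respect the relations, that $d^2=0$, and that $\Delta$ is a chain map. We write $\Delta(b)=b'\otimes b''$.

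As $e_x$ commutes with $s_x$, we have
$$d(e_x^2)=0,\qquad \Delta(e_x^2)=e_x^2\otimes s_x^2+1\otimes e_x^2.$$
So $d$ and $\Delta$ pass to the quotient $B^Q$ of $B^R$ by the ideal generated by the $e_x^2$. It is a free left $\Lambda$-module on the non-degenerate words.

From now on, $(B,C)$ denotes either $(B^R,C^R(X;k))$ or $(B^Q,C^Q(X;k))$. In both cases $C=k\otimes_\Lambda B$. We denote by $\bar b$ the image of $b\in B$ in $C$.

**Lemma 3.** *Left multiplication by $G$ acts trivially on $H_*(B)$.*

**Proof.** We have $(1-s_x)b=d(e_xb)+e_x\,db$, and the $s_x$ generate $G$. $\Box$

### 1.3. Splitting along the first letter

**Definition 4.** Let $M$ be a complex of right $\Lambda$-modules. The *half-coproduct* is the chain map
$$\Delta_\prec:M\otimes_\Lambda B\longrightarrow(M\otimes_\Lambda B)\otimes C,\qquad m\otimes b\longmapsto(m\otimes b')\otimes\overline{b''}.$$

It is well defined, since $\Delta(g)=g\otimes g$ and $\overline{gb}=\bar b$. It is a morphism of right $B$-modules, where $B$ acts on the target through $\Delta$. For $M=kX$, the next lemma shows that it is the part of the coproduct of $C^R$ in which the first letter stays on the left.

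For an orbit $O$ of $G$, let $C_O\subseteq C$ be spanned by the tuples whose first entry is in $O$. Let $\pi:kO\otimes_\Lambda B\to C$ be induced by the augmentation $kO\to k$. The shift and the doubling map below are classical (see [4, 14]).

**Lemma 5.**

1. *As a complex, $C=k\oplus\bigoplus_OC_O$. In the rack case, $C_O\cong(kO\otimes_\Lambda B)[1]$.*
2. *The map $s(x_1,\dots,x_n)=x_1\otimes e_{x_1}\cdots e_{x_n}$ is a chain map from $C_O$ to $kO\otimes_\Lambda B$, and $\pi\circ s$ is the inclusion of $C_O$ in $C$.*
3. *In the quandle case, $kO\otimes_\Lambda B\cong C_O\oplus C_O[-1]$.*

**Proof.** Put $\varphi(x\otimes b)=\overline{e_xb}$. The relation $e_xg=ge_{xg}$ shows that $\varphi$ is a well-defined map from $kO\otimes_\Lambda B$ onto $C_O$. As $\overline{(1-s_x)b}=0$, we have $d\varphi=-\varphi d$. So $C_O$ is a subcomplex. In the rack case $\varphi$ is bijective, which gives 1.

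We have $s\varphi(x\otimes b)=x\otimes e_xb$. As $xs_x=x$,
$$d(x\otimes e_xb)=-x\otimes e_x\,db=s\,d\,\varphi(x\otimes b).$$
This gives 2.

In the quandle case, the kernel of $\varphi$ is the image of $s$. By 1 and 2, this image is a direct summand isomorphic to $C_O$. This gives 3. $\Box$

## 2. Torsion of connected quandles

### 2.1. A transfer lemma

The following argument is close to the one used by Levi for loop spaces [11].

**Lemma 6.** *Let $D$ be a complex of left $\Lambda$-modules such that $G$ acts trivially on $H_*(D)$, and let $O$ be an orbit. Then $|G|$ annihilates the kernel of*
$$\pi:H_*(kO\otimes_\Lambda D)\longrightarrow H_*(k\otimes_\Lambda D).$$

**Proof.** Let $K$ be the stabilizer of a point of $O$. The two complexes are the coinvariants $D_K$ and $D_G$. Multiplication by the sum of the elements of $K$, or of $G$, gives chain maps $\nu_K:D_K\to D$ and $\nu_G:D_G\to D$. We have
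$$\nu_G\circ\pi=\sum_{g\in G/K}g\circ\nu_K.$$
In homology, the right-hand side is $[G:K]\nu_K$. So if $\pi(y)=0$, then $[G:K]\nu_K(y)=0$. The composite of $\nu_K$ with the projection $D\to D_K$ is multiplication by $|K|$. Hence $|G|y=0$. $\Box$

### 2.2. The annihilation theorem

**Theorem 7.** *Let $X$ be a finite connected quandle. For all $n$, the order of $G$ annihilates the torsion subgroups of $H_n^R(X)$, $H_n^Q(X)$ and $H_n^D(X)$.*

**Proof.** Take $k=\mathbb Z$ and $B=B^R$. By lemma 5-1,
$$H_{n+1}^R(X)\cong H_n(\mathbb ZX\otimes_\Lambda B).$$
For $n\geq1$, lemma 5-2 gives a section of $\pi$ in degree $n$. Therefore
$$H_{n+1}^R(X)\cong H_n^R(X)\oplus\ker\pi.$$
By lemmas 3 and 6, $|G|$ annihilates $\ker\pi$. As $H_1^R(X)=\mathbb Z$, induction shows that $H^R_n(X)$ is the direct sum of $\mathbb Z$ and of a group annihilated by $|G|$. We conclude with theorem 2-1. $\Box$

**Remark.** The bound is attained. The quandle of $4$-cycles of $S_4$ has $|G|=24$ and $H_3^Q=\mathbb Z/24$ (see [17]).

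The next lemma holds without connectedness. It also follows from [7].

**Lemma 8.** *Replacing each letter by its orbit defines a map $H_n^R(X)\to\mathbb Z[(X/G)^n]$, whose kernel is a torsion group.*

**Proof.** The map vanishes on boundaries, and it is bijective for $n\leq1$. Let $n\geq2$, and let $y=\sum_O y_O$ be in the kernel, with $y_O\in H_{n-1}(\mathbb ZO\otimes_\Lambda B^R)$. Each $\pi(y_O)$ is in the kernel in degree $n-1$, so it has finite order by induction. By lemma 6, $y_O$ has finite order. $\Box$

## 3. The freeness theorem

In this section, **the order of every translation is invertible in $k$**.

### 3.1. A projection of $B$

Let $\varepsilon_x\in\Lambda$ be the average of the elements of the group $\langle s_x\rangle$. It is an idempotent which commutes with $e_x$, and
$$g^{-1}\varepsilon_xg=\varepsilon_{xg},\qquad (1-s_x)\varepsilon_x=0.$$

**Lemma 9.** *The formulas $\rho(g)=g$ and $\rho(e_x)=(1-\varepsilon_x)e_x$ define an idempotent endomorphism of the differential algebra $B$. Its image $L$ has the following properties:*

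1. *$L_0=\Lambda$, and every $L_n$ is a projective left $\Lambda$-module.*
2. *$k\otimes_\Lambda L_n=0$ for $n\geq1$.*
3. *Left multiplication by $G$ acts trivially on $H_*(L)$.*

**Proof.** We have $\rho(e_x)g=g\rho(e_{xg})$, $\rho(e_x)^2=(1-\varepsilon_x)e_x^2$ and $d\rho(e_x)=1-s_x$. So $\rho$ is well defined and commutes with $d$. It is idempotent on the generators. Hence $L_n$ is a direct summand of $B_n$, which gives 1.

For $n\geq1$, the module $L_n$ is generated by the elements $\rho(e_{x_1}\cdots e_{x_n})$. Such an element is fixed by $1-\varepsilon_{x_1}$, whose augmentation is zero. This gives 2. The proof of 3 is that of lemma 3, with $\rho(e_x)$ in place of $e_x$. $\Box$

### 3.2. Squeezed resolutions

We adapt the definition of [1] to our coefficients and to arbitrary modules.

**Definition 10.**

1. A right $\Lambda$-module $P$ is *negligible* if it is finitely generated, projective, and $P\otimes_\Lambda k=0$.
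2. A *squeezed resolution* of a finitely generated right $\Lambda$-module $M$ is a complex $V$ such that $V_0=M$, $V_n$ is negligible for $n\geq1$, and $G$ acts trivially on $H_*(V)$.

It follows from the definition that $H_0(V)=M\otimes_\Lambda k$.

**Lemma 11.** *Every finitely generated right $\Lambda$-module has a squeezed resolution.*

**Proof.** Suppose that $V_0,\dots,V_n$ are constructed, and let $Z$ be the module of cycles of degree $n$. Let $J$ be the augmentation ideal of $\Lambda$. As the $s_x$ generate $G$, the submodule $ZJ$ is generated by the elements $z(1-\varepsilon_x)$. It is therefore a quotient of a finite sum $V_{n+1}$ of modules $(1-\varepsilon_x)\Lambda$, which are negligible. Then $G$ acts trivially on $H_n=Z/ZJ$. $\Box$

**Lemma 12.** *Let $V$ be a squeezed resolution of $M$. The following maps are quasi-isomorphisms:*
$$M\otimes_\Lambda B\to V\otimes_\Lambda B,\qquad M\otimes_\Lambda L\to V\otimes_\Lambda L,\qquad V\to V\otimes_\Lambda L.$$

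**Proof.** Let $P$ be negligible. By flatness and lemma 3,
$$H_*(P\otimes_\Lambda B)=P\otimes_\Lambda H_*(B)=(P\otimes_\Lambda k)\otimes H_*(B)=0.$$
The same holds for $L$, by lemma 9-3. The complex $V/M$ is filtered by negligible modules, so the first two maps are quasi-isomorphisms.

For $n\geq1$, lemma 9 gives
$$H_*(V\otimes_\Lambda L_n)=H_*(V)\otimes_\Lambda L_n=H_*(V)\otimes(k\otimes_\Lambda L_n)=0.$$
Filtering by the degree in $L$, we obtain the third assertion. All these filtrations are finite in each degree. $\Box$

### 3.3. Rigidity

**Theorem 13.** *For every finitely generated right $\Lambda$-module $M$, the map*
$$\theta_M=(\mathrm{Id}\otimes\rho\otimes\mathrm{Id})\circ\Delta_\prec:\ M\otimes_\Lambda B\longrightarrow(M\otimes_\Lambda L)\otimes C$$
*is a quasi-isomorphism.*

**Proof.** The map $\theta$ is defined for complexes and is natural. Let $V$ be a squeezed resolution of $M$. By lemma 12, and as $C$ is free over $k$, it is enough to treat $\theta_V$.

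Filter the source by the degree in $B$, and the target by the degree in $C$. For a word $w=e_{x_1}\cdots e_{x_n}$, we have
$$\Delta(w)=1\otimes w+(\text{terms whose right factor has degree}<n).$$
So $\theta_V$ respects the filtrations. On the $n$-th quotients, it induces
$$V\otimes C_n\longrightarrow(V\otimes_\Lambda L)\otimes C_n,\qquad v\otimes\bar w\longmapsto(v\otimes1)\otimes\bar w.$$
This is a quasi-isomorphism by lemma 12. $\Box$

**Theorem 14.** *Let $V$ be a squeezed resolution of the permutation module $kX$.*

1. *$C^R(X;k)\simeq T(V[1])$.*
2. *Suppose that $X$ is connected. Write $V\simeq k\oplus\overline V$, where the homology of $\overline V$ is that of $V$ in positive degrees. Then*
$$C^Q(X;k)\simeq T(\overline V[1])\otimes(k\oplus k[1]).$$

**Proof.** By theorem 13 and lemma 12, in both the rack and the quandle case,
$$kX\otimes_\Lambda B\simeq V\otimes C.\tag{1}$$

In the rack case, lemma 5-1 gives $C\simeq k\oplus(V[1]\otimes C)$. We iterate this relation. As $V[1]^{\otimes r}\otimes C$ vanishes in degrees less than $r$, we obtain the first point.

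In the quandle case, write $C=k\oplus C_X$. By lemma 5-3 and (1),
$$C_X\oplus C_X[-1]\simeq k\oplus C_X\oplus(\overline V\otimes C).$$
The homology modules are finitely generated over a principal ideal domain, so $C_X$ can be cancelled. Hence
$$C\simeq k\oplus k[1]\oplus(\overline V[1]\otimes C),$$
and we iterate again. $\Box$

### 3.4. Consequences

**Corollary 15.** *Let $X$ be any finite quandle, and let $p$ be a prime which divides the order of no translation. Then $|G|$ annihilates the $p$-primary torsion of $H^R_n(X)$, $H^Q_n(X)$ and $H^D_n(X)$, for all $n$.*

**Proof.** Take $k=\mathbb Z_{(p)}$. By lemma 12, $V\simeq\bigoplus_OkO\otimes_\Lambda L$. By lemma 9, $k\otimes_\Lambda L=k$. So lemma 6, applied to $D=L$, shows that $|G|$ annihilates $H_n(V)$ for $n\geq1$. Moreover, $H_0(V)$ is free. By the Künneth formula, $|G|$ annihilates the torsion of $H_*(T(V[1]))$. We conclude with theorems 14 and 2-1. $\Box$

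**Corollary 16.** *Let $X$ be connected, and let $K\subseteq G$ be the stabilizer of a point.*

1. *If the relative group homology $H_*(G,K;k)$ is zero, then $H_n^Q(X;k)=0$ for all $n\geq2$.*
2. *Otherwise, let $j$ be its lowest non-zero degree. Then $j\geq 2$, $H_n^Q(X;k)=0$ for $2\leq n<j$, and $H_j^Q(X;k)\cong H_j(G,K;k)$.*

**Proof.** Let $V^+$ be the kernel of the augmentation $V\to k$. Its homology is that of $\overline V$. Negligible modules have no group homology, so
$$H_*(G;V)=H_*(G;kX)=H_*(K;k).$$
Hence $H_i(G;V^+)=H_{i+1}(G,K;k)$. As $G$ acts trivially on $H_*(V^+)$, the modules $H_*(V^+)$ and $H_*(G;V^+)$ begin in the same degree and agree there. We conclude with theorem 14-2. $\Box$

## 4. Application to Alexander quandles

### 4.1. Counting the summands

**Lemma 17.** *Under the hypotheses of theorem 14-2, suppose that $k$ is a discrete valuation ring with uniformizer $p$. Suppose that, for $i\geq 1$, $H_i(V)$ is a sum of $a_i$ non-zero cyclic torsion modules, and put*
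$$w(T)=(1+T)\sum_{i\geq1}a_iT^{i+1}.$$
*For $j\geq2$, $H_j^Q(X;k)$ is a sum of $b_j$ cyclic modules, each isomorphic to a summand of some $H_i(V)$, $i\geq1$, and*
$$\sum_{j\geq2}b_jT^j=\frac{w(T)}{1-w(T)}.$$
*The same formula holds if only the summands of maximal length are counted on both sides.*

**Proof.** Let $E_a$ be the complex $k\xrightarrow{p^a}k$, in degrees $1$ and $0$. For $a\leq b$, we have $E_a\otimes E_b\simeq E_a\oplus E_a[1]$. So, for $r\geq1$, the summands of $\overline V[1]^{\otimes r}\otimes(k\oplus k[1])$ are counted by $w(T)^r$. A summand of maximal length arises only when all $r$ factors have maximal length. $\Box$

### 4.2. Cyclic Alexander quandles

**Theorem 18.** *Let $n>1$, and let $t\in(\mathbb Z/n)^\times$ be of order $m\geq2$. Suppose that $t^i-1$ is invertible for $0<i<m$. Let $X=\mathbb Z/n$, with $x\triangleleft y=tx+(1-t)y$. For $j\geq2$, we have $H_j^Q(X)\cong(\mathbb Z/n)^{b_j}$, where*
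$$\sum_jb_jT^j=\frac{T^{2m-1}(1+T)}{1-T^{2m-2}-T^{2m-1}-T^{2m}}.$$

**Proof.** By theorem 2, only the primes $p$ dividing $n$ can contribute torsion. Fix such a prime, let $q$ be the largest power of $p$ dividing $n$, and let $k$ be the ring of $p$-adic integers. The translations have order $m$, which divides $p-1$. So section 3 applies.

*First step.* We have $G=A\rtimes\langle t\rangle$, with $A=\mathbb Z/n$. Write $A=A_p\times A'$, where $A_p=\langle c\rangle$ has order $q$, and put $R=k[A_p]$. The module $kX$ is projective, because $m$ is invertible. It decomposes as $R\oplus P'$, where $P'$ has no $A'$-coinvariants and is therefore negligible. We add $P'\xrightarrow{\mathrm{Id}}P'$ in degrees $1$ and $0$. It remains to find a squeezed resolution of $R$.

Let $I$ be the augmentation ideal of $R$, and let $\sigma$ be the sum of the elements of $A_p$. Let $\omega\in k$ be the $m$-th root of unity congruent to $t$ modulo $q$. Denote by $r\mapsto r^t$ the action of $t$ on $R$, and put
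$$\delta=\frac1m\sum_{i=0}^{m-1}\omega^{-i}\big(c^{t^i}-1\big).$$
Then $\delta^t=\omega\delta$, and $\delta\equiv c-1$ modulo $I^2$. By Nakayama's lemma, $I=\delta R$. The annihilator of $\sigma$ is $I$. As $R$ is reduced, both $\delta$ and $\delta^2$ have annihilator $\sigma R$.

*Second step.* Let $R(i)$ be $R$, with $t$ acting by $r\mapsto\omega^ir^t$. This module is induced from a character of $\langle t\rangle$ to $A_p\rtimes\langle t\rangle$. It is projective over $\Lambda$, and it is negligible when $m\nmid i$. Multiplication by $\delta$ is a morphism from $R(i+1)$ to $R(i)$, and multiplication by $\sigma$ is an endomorphism of $R(i)$. Consider the complex
$$R(0)\xleftarrow{\delta}R(1)\xleftarrow{\sigma}R(1)\xleftarrow{\delta}R(2)\xleftarrow{\sigma}\cdots\xleftarrow{\sigma}R(m-1)\xleftarrow{\delta^2}R(1)\xleftarrow{\sigma}R(1)\longleftarrow\cdots,$$
which has period $2m-2$ from degree $1$ on. For $m=2$, its differentials are $\delta,\sigma,\delta^2,\sigma,\delta^2,\dots$

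Its homology is $k$ in degree $0$, is $I/I^2\cong k/q$ in the degrees $(2m-2)i$ with $i\geq1$, and is zero elsewhere. On this copy of $I/I^2$, the group $A$ acts trivially and $t$ acts by $\omega^{m-1}\omega=1$. So the complex is a squeezed resolution. We apply lemma 17 with
$$w(T)=\frac{T^{2m-1}(1+T)}{1-T^{2m-2}}.$$
The resulting numbers $b_j$ do not depend on $p$, which concludes the proof. $\Box$

The *delayed Fibonacci numbers* are defined by $f_1=f_2=0$, $f_3=1$ and $f_j=f_{j-1}+f_{j-3}$. Their generating series is $T^3/(1-T-T^3)$. Taking $t=-1$, we obtain:

**Corollary 19.** *Let $n\geq3$ be odd, and let $R_n$ be the dihedral quandle $\mathbb Z/n$, with $x\triangleleft y=2y-x$. For all $j\geq2$,*
$$H_j^Q(R_n)\cong(\mathbb Z/n)^{f_j}.$$

**Remark.** When $n$ is prime, theorem 18 is the theorem of Nosaka [15], and corollary 19 is also due to Clauwens [4].

### 4.3. The tetrahedral quandle

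**Theorem 20.** *Let $X=\mathbb F_4$, with $x\triangleleft y=tx+(1-t)y$ and $t\notin\mathbb F_2$. For $j\geq2$,*
$$H_j^Q(X)\cong(\mathbb Z/4)^{f_j}\oplus(\mathbb Z/2)^{b_j-f_j},\qquad\text{where}\quad\sum_jb_jT^j=\frac{T^2(1+T)}{1-T-T^2-T^3}.$$

**Proof.** By theorem 2, only the prime $2$ matters. Let $k$ be obtained from the $2$-adic integers by adjoining a primitive cube root of unity $\omega$. This extension is unramified, so it preserves elementary divisors. The translations have order $3$.

We have $G=A\rtimes\langle t\rangle$, with $A=\{1,a,b,c\}$ the Klein group. Put $R=k[A]=kX$, and
$$\alpha=a+\omega b+\omega^2c,\qquad\beta=a+\omega^2b+\omega c,\qquad z=3-a-b-c.$$
Then $1,z,\alpha,\beta$ is a basis of $R$, and
$$\alpha^2=2\beta,\qquad\beta^2=2\alpha,\qquad\alpha\beta=z,\qquad z\alpha=4\alpha,\qquad z\beta=4\beta.$$
Say that a vector has *weight* $i\in\mathbb Z/3$ if $t$ multiplies it by $\omega^i$. We label $a,b,c$ so that $\alpha$ has weight $1$ and $\beta$ has weight $2$.

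Define $R(i)$ as in the preceding proof. Put $V_0=R$, and $V_n=R(1)\oplus R(2)$ for $n\geq1$. Denote the generators by $u_1,u_2$ in odd degrees and by $v_1,v_2$ in even degrees. Put $\gamma=\beta v_1+\alpha v_2$. The differentials are:

- from $V_1$: $u_1\mapsto\alpha$ and $u_2\mapsto\beta$;
- from $V_{2i}$, $i\geq1$: $v_1\mapsto\beta u_2-2u_1$ and $v_2\mapsto\alpha u_1-2u_2$;
- from $V_{2i+1}$, $i\geq1$: $u_1\mapsto\alpha\gamma$ and $u_2\mapsto\beta\gamma$.

In every odd degree, the cycles have the basis
$$dv_1,\qquad dv_2,\qquad (z-4)u_1,\qquad (z-4)u_2,\qquad \beta u_1-\alpha u_2.$$
We have $(z-4)u_1=d(2v_1+\beta v_2)$ and $(z-4)u_2=d(2v_2+\alpha v_1)$. In weight $0$, the boundaries are spanned by
$$d(\alpha v_2)=-d(\beta v_1)=2(\beta u_1-\alpha u_2).$$
So $H_{2i-1}(V)=k/2$.

In every positive even degree, the cycles have the basis $\gamma,\alpha\gamma,\beta\gamma$. The boundaries are spanned by $\alpha\gamma$, $\beta\gamma$ and $z\gamma=4\gamma$. So $H_{2i}(V)=k/4$. Finally, $H_0(V)=k$.

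All the homology has weight $0$. So $\alpha$, $\beta$ and $z$ act on it by zero, and $G$ acts trivially. We apply lemma 17, with $w=T^2(1+T)/(1-T)$ for all the summands, and with $w=T^3/(1-T)$ for the summands $k/4$. $\Box$

The first multiplicities are the following:

| $j$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|
| $\mathbb Z/4$ | 0 | 1 | 1 | 1 | 2 | 3 | 4 | 6 | 9 |
| $\mathbb Z/2$ | 1 | 1 | 2 | 5 | 9 | 17 | 33 | 62 | 116 |

## 5. A non-connected counterexample

### 5.1. A cocycle modulo $n^2$

Let $n\geq3$ be odd. Let $Y_n$ be the disjoint union of $\mathbb Z/n$ and of two elements $r_1,r_{-1}$. For $y,z\in\mathbb Z/n$ and $u,u'\in\{\pm1\}$, we put
$$y\triangleleft z=2z-y,\qquad y\triangleleft r_u=y+u,\qquad r_u\triangleleft z=r_{-u},\qquad r_u\triangleleft r_{u'}=r_u.$$
This is the conjugation quandle of the maps $a\mapsto2y-a$ and $a\mapsto a\pm1$ of $\mathbb Z/n$. Its inner group is dihedral, of order $2n$. In particular, $Y_3$ is $S_3\setminus\{1\}$ under conjugation.

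Denote by $\langle y\rangle\in\{0,\dots,n-1\}$ the residue of $y$. Define $\Theta:Y_n^3\to\mathbb Z/n^2$ to be zero when the first entry is some $r_u$, and otherwise by
$$\begin{aligned}
\Theta(a,y,z)&=(a-y)\big(2\langle z\rangle-\langle y\rangle-\langle2z-y\rangle\big),&\Theta(a,r_u,y)&=-u\langle y\rangle,\\
\Theta(a,y,r_u)&=(a-y)\big(\langle y+u\rangle-\langle y\rangle-u\big),&\Theta(a,r_u,r_{u'})&=(uu'-1)/2.
\end{aligned}$$
The two long brackets are multiples of $n$, so $\Theta$ is well defined. Its restriction to $\mathbb Z/n$ is a cocycle of the type found by Mochizuki [13].

**Lemma 21.** *$\Theta$ is a $3$-cocycle which vanishes on degenerate triples.*

**Proof.** The second assertion is read on the formulas. For the first, let $Y$ be the quandle defined like $Y_n$, with $\mathbb Z$ in place of $\mathbb Z/n$. It maps onto $Y_n$, so it is enough to show that the formulas define an integral cocycle on $Y$.

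Define cochains on $Y$, for $a,y\in\mathbb Z$, by
$$g(a,y)=(a-y)\langle y\rangle,\qquad\eta(a,y,r_u)=u(a-y),\qquad\eta(a,r_u,r_{u'})=(1-uu')/2,$$
all other values being zero. For $x,x'\in Y$,
$$-(g\circ d)(a,x,x')=g(a,x')-g(a\triangleleft x,x')-g(a,x)+g(a\triangleleft x',x\triangleleft x').$$
Substitution in the four cases gives $\Theta=-g\circ d-\eta$. So it remains to show that $\eta$ is a cocycle.

The cochain $\eta$ is invariant under the diagonal action of every translation. Hence the cocycle condition on $(a,x_1,x_2,x_3)$ reduces to
$$\eta(a,x_2,x_3)-\eta(a\triangleleft x_1,x_2,x_3)=\eta(a,x_1,x_3)-\eta(a\triangleleft x_2,x_1\triangleleft x_2,x_3).$$
Both sides vanish if $x_3\in\mathbb Z$. If $x_3=r_{u'}$, both sides are equal to:

- $2u'(a-y)$, when $(x_1,x_2)=(y,z)$;
- $-uu'$, when $(x_1,x_2)=(r_u,y)$;
- $0$, when $x_2$ is $r_1$ or $r_{-1}$. $\Box$

### 5.2. A class of large order

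**Theorem 22.** *For every odd $n\geq3$, the groups $H_3^R(Y_n)$ and $H_3^Q(Y_n)$ contain an element of order $n^2$. So their torsion is not annihilated by the order $2n$ of the inner group.*

**Proof.** Let $h\in\mathbb Z/n$ be such that $2h=1$. Then $s_0s_h=s_{r_1}$ and $s_0^2=1$. So the element
$$v=e_{r_1}+s_0(e_0-e_h)$$
is a cycle of $B^R$. Hence $v^2-e_{r_1}^2$ is a cycle. By lemma 5, the image $\xi$ of $e_0(v^2-e_{r_1}^2)$ in $C_3^R$ is a cycle too. Explicitly,
$$\begin{aligned}
\xi={}&(0,r_{-1},0)-(0,r_{-1},h)+(0,0,r_1)-(0,h,r_1)\\
&+(0,0,0)-(0,0,h)-(0,-h,0)+(0,-h,h).
\end{aligned}$$
Replacing each letter by its orbit sends $\xi$ to $0$. By lemma 8, its class has finite order, and so has its image in $H_3^Q(Y_n)$.

Modulo $n$, only the second term contributes to $\Theta(\xi)$, and $\Theta(\xi)\equiv-h$. So $\Theta(\xi)$ is invertible in $\mathbb Z/n^2$. By lemma 21, both classes have an order divisible by $n^2$. $\Box$

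**Remarks.**

1. If $n$ is prime, $n^2$ does not divide $(n+2)!$. So even $|X|!$ does not annihilate the torsion in general.
2. The quandle $Y_n$ has two orbits and a translation of order $n$. So neither the connectedness in theorem 7 nor the condition on $p$ in corollary 15 can be removed.
3. We do not know whether the torsion of every finite non-connected quandle has a bounded exponent. By corollary 15, only the primes dividing the order of a translation are in question.
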